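\documentclass[a4paper, 11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\NC}{\mathrm{NC}^1}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}

\title{Probabilistic automata with nested pebbles\\ recognize exactly $\NC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two-way finite automata can be equipped with pebbles that mark input positions and are lifted in the reverse order of their placement.
Deterministic and nondeterministic automata of this kind recognize only regular languages.
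Bounded-error probabilistic automata recognize more, but how much more has been unclear since Ravikumar introduced the one-pebble model in 1992.
We prove that bounded-error probabilistic automata with nested pebbles recognize exactly the languages in uniform $\NC$, both in polynomial expected time and with no time bound.
We also prove that one pebble is not enough, because it does not suffice for palindromes.
The upper bound is new even for automata without pebbles.
It rests on a theorem of independent interest: subtraction-free formulas of logarithmic depth, and hence all $\#\NC$ functions, can be approximated within inverse-polynomial relative error in Boolean $\NC$.
\end{abstract}

\section{Introduction}

\paragraph{Two-way probabilistic automata.}
A two-way probabilistic finite automaton is a randomized algorithm with constant memory and a read-only input.
Unlike its deterministic counterpart, it can recognize nonregular languages with bounded error~\cite{Fre81}.
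This extra power is fragile.
It disappears in polynomial expected time~\cite{DS90, KF91}, and even unlimited time does not suffice for palindromes~\cite{DS92}.

\paragraph{Pebbles and the expressiveness problem.}
A pebble is a marker that the automaton can drop on a cell, sense, and lift again.
An arbitrary constant number of unrestricted pebbles amounts to logarithmic space.
Pebbles are \emph{nested} if only the most recently dropped one may be lifted.
This restriction keeps the model within automata theory: without randomness, one pebble~\cite{BH67} or any number of nested pebbles~\cite{GH96, EH99} gives only the regular languages.
Ravikumar~\cite{Rav92, Rav07} combined randomness with one pebble and raised the problem of determining the power of the resulting machines.
Probabilistic and weighted automata with several nested pebbles were later studied as specification formalisms~\cite{BGMZ12, BGMZ14}.
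We consider three questions about bounded-error recognition:
(a)~which languages can be recognized with nested pebbles;
(b)~whether more than polynomial time helps; and
(c)~whether one pebble is as good as many.

\paragraph{Significance of the problem.}
Nested pebbles lie between constant space and logarithmic space.
In constant space, unlimited time is provably stronger than polynomial time.
In logarithmic space, the same question is a long-standing open problem, see~\cite{LNY21}.
Moreover, since nested pebbles alone add no expressive power, the model shows how much randomness can contribute to a device that is otherwise regular.

\paragraph{Previous results.}
One pebble increases the power of probabilistic automata, both with unbounded error~\cite{Rav92} and with bounded error~\cite{Yak12}.
Regarding upper bounds, pebble automata are probabilistic logarithmic-space machines, so their languages are in $\mathrm{NC}^2$~\cite{BCP83}.
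Without pebbles, acceptance reduces to a product of constant-size matrices~\cite{Kan91}.
Such products can be computed in logarithmic space~\cite{Mac98, HAB02}, and by Boolean circuits of depth $O(\log n \log^* n)$~\cite{Jun85}.
Removing the factor $\log^* n$ for exact products is the open problem of whether the counting class $\#\NC$ is contained in Boolean $\NC$~\cite{CMTV98}.

\paragraph{Our contributions.}
We answer the three questions.
Bounded-error automata with nested pebbles recognize exactly uniform $\NC$, and polynomial expected time is enough (Theorem~\ref{thm:main}).
One pebble gives a proper subclass, which misses the palindromes (Theorem~\ref{thm:one}).
Along the way, we remove the factor $\log^* n$ for multiplicative approximation of $\#\NC$ functions (Theorem~\ref{thm:approx} and Corollary~\ref{cor:count}).
Table~\ref{tab} gives an overview.

\begin{table}[ht]
\centering
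\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
 & & \multicolumn{2}{c|}{Bounded error} \\
\cline{3-4}
Pebbles & No randomness & Polynomial time & No time bound \\
\hline\hline
None & Regular & Regular & \textbf{Strictly inside $\mathbf{NC^1}$} \\
\hline
One & Regular & \textbf{Strictly inside $\mathbf{NC^1}$} & \textbf{Strictly inside $\mathbf{NC^1}$} \\
\hline
Nested & Regular & \textbf{Exactly $\mathbf{NC^1}$} & \textbf{Exactly $\mathbf{NC^1}$} \\
\hline
\end{tabular}
\caption{Languages of two-way finite automata. The bold entries follow from Theorems~\ref{thm:main} and~\ref{thm:one}.}
\label{tab}
\end{table}

\paragraph{Technical contributions.}
With no time bound, the answer of an automaton can depend on ratios of exponentially small probabilities.
We express the acceptance probability by a formula of logarithmic depth without subtraction, so that $O(\log n)$ digits of the logarithm of each intermediate value suffice.
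Evaluating the gates one after another still costs nonconstant depth per gate.
Instead, we define redundant digits such that a digit of a gate depends only on digits of its children that are more significant or at most three places less significant.
A single digit can then be verified by a game whose length is proportional to the depth \emph{plus} the number of digits.
For the converse, we use a pebble as a counter that raises the odds of a coin to a power equal to the tape length.
Three nested counters test addition and multiplication of positions.

\paragraph{Related works.}
Redundant digits~\cite{Avi61} and most-significant-digit-first pipelines~\cite{TE77} come from computer arithmetic.
Cheng and Wang~\cite{CW24} interleaved precision with depth to place BPL in $\mathrm{AC}^1$.
The closest result to our approximation theorem is due to Cheng, Huang, and Wu~\cite{CHW26}, who approximate $\#\mathrm{SAC}^1$ functions multiplicatively in $\mathrm{AC}^1$.
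They treat a larger class of functions, but their circuits have unbounded fan-in, so their result does not give $\NC$.

Subtraction-free elimination of states goes back to~\cite{GTH85}, see also~\cite{FGK16}.
Random counters that amplify odds appear in finite-memory statistics~\cite{HC70, LR86}.
Our one-pebble lower bound applies the perturbation argument of Dwork and Stockmeyer~\cite{DS90, DS92} in two rounds.

\section{Preliminaries}

\paragraph{Notation.}
The input $x$ has length $n$, and we write $N = n + 1$.
It occupies cells $1, \ldots, n$, with endmarkers in cells $0$ and $N$.
Two nonnegative numbers are \emph{within a factor} $\lambda$ if each is at most $\lambda$ times the other.
We write $[a = 0]$ for the number that is $1$ if $a = 0$ and $0$ otherwise.

\paragraph{Pebble automata.}
A \emph{probabilistic automaton with $k$ nested pebbles} has a finite set of states $Q$ and an initial state $q_0$.
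A configuration consists of a state, a head position, and a stack $P = (p_1, \ldots, p_\ell)$ of pebble positions, where $0 \le \ell \le k$.
Initially, the head is on cell $0$ and the stack is empty.
The automaton sees its state, the scanned symbol, the number $\ell$, and which pebbles lie on the scanned cell.
This view determines a distribution, with rational probabilities, over the following moves: accept; reject; or enter a new state and perform one of these actions:
\begin{itemize}
\item move the head by at most one cell, without leaving the tape;
\item if $\ell < k$, drop pebble $\ell + 1$ on the scanned cell;
\item if pebble $\ell$ lies on the scanned cell, lift it.
\end{itemize}
The case $k = 0$ is the usual two-way probabilistic automaton, and $k = 1$ is the model of Ravikumar.

\paragraph{Bounded-error recognition.}
An automaton \emph{recognizes $L$ with bounded error} if there is $\eps < 1/2$ such that words in $L$ are accepted with probability at least $1 - \eps$, and all other words with probability at most $\eps$.
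Runs need not halt.

\paragraph{Uniform $\NC$.}
Throughout, $\NC$ is the class of languages decided by alternating Turing machines in time $O(\log n)$, with random access to the input.
A function is in $\NC$ if its output has polynomial length, and the length and each bit of the output can be decided in this way.
These functions are closed under composition.
They include addition, comparison, and iterated multiplication of binary integers~\cite{HAB02}.

\paragraph{Subtraction-free formulas.}
A \emph{formula} of depth $d$ is a complete binary tree of depth $d$, given by the list of the labels of its nodes.
A label is either a nonnegative integer constant, written in binary, or an operation.
Leaves are labeled by constants.
The value $\val(g)$ of a node $g$ labeled by a constant is that constant, whatever its children are.
If the children have values $a$ and $b$, then the possible operations are
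\[
a + b, \qquad a \cdot b, \qquad a / b, \qquad [a = 0], \qquad a, \qquad b,
\]
with the convention $a / 0 = 0$.
The last two are called \emph{copies}.
The value of a formula is the value of its root.

\section{Computational Power}

We start with an example of how a pebble and a coin work together.
It is included for intuition, and we claim no novelty for it.

\begin{example}[Comparing lengths in polynomial time]
\label{ex}
Consider the input $a^i b^j$ with $i, j \ge 1$, and the question of whether $i > j$.
A fair random walk started on cell $c$ reaches cell $N$ before cell $0$ with probability $c / N$.
Start it on the last $a$ with probability $3/4$, and on the first $b$ otherwise.
This gives a coin that shows heads with probability $1/2 + (i - j - 1/2) / (2N)$.
Its odds are at least $e^{1/N}$ if $i > j$, and at most $e^{-1/N}$ otherwise.
Flip it until the number of heads minus the number of tails is $N$ or $-N$.
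A pebble stores the absolute value of this difference, and the finite control stores its sign.
The odds of ending at $N$ are at least $e$ in the first case and at most $1/e$ in the second.
Hence, one pebble recognizes a nonregular language with bounded error in polynomial expected time. \qed
\end{example}

Our main result determines how far such methods can go.

\begin{theorem}
\label{thm:main}
For a language $L$, the following are equivalent.
\begin{enumerate}
\item[(a)] A probabilistic automaton with nested pebbles recognizes $L$ with bounded error.
\item[(b)] A probabilistic automaton with nested pebbles recognizes $L$ with bounded error in polynomial expected time, and its error probability is $2^{-\Omega(n)}$.
\item[(c)] $L$ is in $\NC$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prev} collects known tools.
Section~\ref{sec:upper} proves that (a) implies (c), and Section~\ref{sec:lower} proves that (c) implies (b).
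Section~\ref{sec:ext} treats a single pebble and gives further consequences.

\subsection{Previous Concepts}
\label{sec:prev}

\paragraph{Networks.}
A \emph{network} has finitely many nodes, some of which are \emph{sinks}, including two named $\acc$ and $\rej$.
There is a weight $w(u, v) \ge 0$ for every non-sink $u$ and every node $v \ne u$.
Write $W(u) = \sum_{v \ne u} w(u, v)$.
The walk on the network moves from $u$ to $v$ with probability $w(u, v) / W(u)$, and gets stuck at $u$ if $W(u) = 0$.
Its \emph{outcome} is the sink that it reaches, or $\rej$ if it reaches none.
We write $\Out(u, t)$ for the probability of outcome $t$ when the walk starts at $u$.
A finite Markov chain with sinks becomes a network with the same outcome probabilities when its self-loops are deleted, and we do so without further mention.

\begin{theorem}[{Perturbation bound, see~\cite{FW98, LR86, DS90}}]
\label{thm:perturb}
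Consider two networks with the same nodes and sinks, and with at most $m$ non-sinks.
If corresponding weights are within a factor $\lambda$, then corresponding outcome probabilities are within a factor $\lambda^{2m}$.
\end{theorem}

Indeed, the nodes that cannot reach a sink are the same in both networks and can be merged into $\rej$.
After that, the Markov chain tree theorem writes each outcome probability as a ratio of two sums over forests, where each term is a product of at most $m$ weights.

\paragraph{Elimination.}
For a non-sink $u$, the probability of moving to $v \ne u$, with getting stuck counted as a move to $\rej$, is
\begin{equation}
\label{eq:step}
\pi(u, v) = \frac{w(u, v)}{W(u)} \quad (v \ne \rej),
\qquad
\pi(u, \rej) = \frac{w(u, \rej)}{W(u)} + [W(u) = 0],
\end{equation}
where again $0/0 = 0$.
To \emph{eliminate} a non-sink $z$ is to remove it and give the remaining pairs $u \ne v$ the weights
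\begin{equation}
\label{eq:elim}
w'(u, v) = w(u, v) + w(u, z) \, \pi(z, v).
\end{equation}

\begin{lemma}[{cf.~\cite{GTH85}}]
\label{lem:elim}
Eliminating $z$ preserves $\Out(u, t)$ for every node $u \ne z$ and every sink $t$.
\end{lemma}

\begin{proof}
Let $u \ne z$ be a non-sink.
If $W(u) = 0$, then the outcome is $\rej$ in both networks.
Otherwise, consider the next node other than $z$ on the old walk from $u$.
It equals $v \ne u$ with probability $w'(u, v) / W(u)$, and equals $u$ with the remaining probability.
If $W'(u) > 0$, then the first node outside $\{u, z\}$ is therefore distributed as one step of the new walk.
If $W'(u) = 0$, then the old walk stays in $\{u, z\}$ forever and the new walk is stuck, so both outcomes are $\rej$.
Thus, the two walks can be coupled to have the same outcome.
\end{proof}

\paragraph{Monoidal quantifiers.}
We use first-order logic on words.
Variables range over the positions $1, \ldots, n$.
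The atomic formulas are ``position $y$ carries letter $a$'', $y < z$, $y_1 + y_2 = z$, and $y_1 \cdot y_2 = z$.
A \emph{monoidal quantifier} is given by a finite monoid $G$, a subset $G_0 \subseteq G$, and a map $\mu \colon \{0, 1\}^j \to G$.
It binds a tuple of variables $\bar y$ in formulas $\psi_1, \ldots, \psi_j$.
The result is true if the product of the elements $\mu(\psi_1(\bar y), \ldots, \psi_j(\bar y))$, over all values of $\bar y$ in lexicographic order, belongs to $G_0$.
The quantifiers $\exists$ and $\forall$ are special cases.

\begin{theorem}[{Barrington, Immerman, and Straubing~\cite{BIS90}, building on~\cite{Bar89}}]
\label{thm:bis}
Every language in $\NC$ is defined, on nonempty words, by a sentence of this logic with monoidal quantifiers.
\end{theorem}

The original statement uses the predicate BIT, which is first-order definable from addition and multiplication, see~\cite[Chapter~1]{Imm99}.

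\subsection{Upper Bound}
\label{sec:upper}

The argument has four steps.
\begin{enumerate}
\item The acceptance probability is the value of a formula of logarithmic depth (Lemma~\ref{lem:formula}).
\item Zeros can be removed from a formula (Lemma~\ref{lem:zero}).
\item The logarithms of the remaining values have digits with a local dependency property (Lemma~\ref{lem:digits}).
\item Each of these digits can be verified in alternating logarithmic time (Lemma~\ref{lem:game}).
\end{enumerate}
The last three steps prove the following theorem.

\begin{theorem}
\label{thm:approx}
There is a function in $\NC$ that, given a formula and an integer $m \ge 1$ in unary, returns a rational number within a factor $1 + 1/m$ of the value of the formula.
\end{theorem}

We begin with the translation from automata to formulas.

\begin{lemma}
\label{lem:formula}
For every probabilistic automaton with nested pebbles, there is a function in $\NC$ that maps an input $x$ to a formula of depth $O(\log n)$ whose value is the probability of accepting $x$.
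\end{lemma}

\begin{proof}[Proof sketch]
For a fixed stack, the automaton walks on a strip of constant width.
We eliminate the cells of the strip by repeated halving.
Dropping a pebble calls the same construction for a longer stack, and such calls are nested at most $k$ times.
\end{proof}

\begin{proof}
Let $K = 2^r$ be the least power of two greater than $N$.
For each stack $P = (p_1, \ldots, p_\ell)$ we define a network $H_P$, by downward induction on $\ell$.
Put $p_0 = 0$.
The nodes of $H_P$ are:
\begin{itemize}
\item the pairs $(q, c)$ with $q \in Q$ and $0 \le c \le K$, called the nodes of cell $c$;
\item a source $\src_q$ for each $q \in Q$, whose only edge has weight $1$ and leads to $(q, p_\ell)$;
\item the sinks $\acc$, $\rej$, and $\up_q$ for $q \in Q$.
\end{itemize}
Nodes of cells $c > N$ have no edges.
For $c \le N$, consider a move of probability $\alpha$ from the configuration $(q, c, P)$.
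It contributes to the edges leaving $(q, c)$ as follows.
A halting move or a head move adds $\alpha$ to the edge to the corresponding node.
Lifting pebble $\ell$ and entering state $q'$ adds $\alpha$ to the edge to $\up_{q'}$.
Dropping a pebble and entering state $q'$ adds, for each sink $t$, the weight
\[
\alpha \cdot \Out_{H_{(P, c)}}(\src_{q'}, t)
\]
to the edge to $t$ if $t \in \{\acc, \rej\}$, and to the edge to $(q'', c)$ if $t = \up_{q''}$.

A pebble is lifted on the cell where it was dropped, and earlier pebbles do not move in the meantime.
Hence, by induction, the outcome from $\src_q$ describes the run started in $(q, p_\ell, P)$: it accepts, or lifts pebble $\ell$ and enters a given state, or does neither.
In particular, the acceptance probability is $\Out(\src_{q_0}, \acc)$ in the network of the empty stack.

\emph{Halving.}
Fix $P$.
Every edge of positive weight has an endpoint in some cell.
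Its \emph{index} is the smallest cell that contains one of its endpoints, which lies in $[0, K)$.
All edges incident to cell $c$ have index $c - 1$ or $c$.
For every dyadic interval $[a, b) \subseteq [0, K)$, we define a network $H_P[a, b)$ on the sources, the sinks, and the nodes of cells $a$ and $b$.
The network $H_P[c, c + 1)$ consists of the edges of index $c$.
If $[a, b)$ is longer and has midpoint $c$, then $H_P[a, b)$ is obtained by adding the weights of $H_P[a, c)$ and $H_P[c, b)$, and then eliminating the nodes of cell $c$ in a fixed order.

The increments in~\eqref{eq:elim} depend only on edges incident to the eliminated node.
Therefore, elimination commutes with adding edges that are not incident to that node.
By induction, $H_P[a, b)$ together with the edges of index outside $[a, b)$ is the result of eliminating cells $a + 1, \ldots, b - 1$ from $H_P$.
Finally, eliminate cells $0$ and $K$ from $H_P[0, K)$.
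Only edges from sources to sinks remain.
By Lemma~\ref{lem:elim}, the numbers $\pi(\src_q, t)$ of this last network are the outcome probabilities of $H_P$.

\emph{The formula.}
Each $H_P[a, b)$ has a constant number of nodes.
By~\eqref{eq:step} and~\eqref{eq:elim}, we have thus described three kinds of constant-size expressions over the allowed operations:
\begin{enumerate}
\item[(i)] an outcome probability of $H_P$, in terms of the weights of $H_P[0, K)$;
\item[(ii)] a weight for an interval, in terms of the weights for its two halves;
\item[(iii)] a weight of $H_P[c, c + 1)$, in terms of rational constants and, if $\ell < k$ and $c \le N$, outcome probabilities of $H_{(P, c)}$.
\end{enumerate}
They come from a finite list that depends only on the automaton.
Pad them with copies to a common depth $d_0$, substitute them into each other, and complete the tree with zeros below constant nodes.
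The resulting formula has depth $(k + 1)(r + 2) d_0 = O(\log n)$.

It remains to compute the label of a node from its address.
Read the address in blocks of $d_0$ bits, keeping the current expression in the finite control.
An expression of kind (ii) appends one bit to the binary name of the current interval, which takes constant time.
Expressions of kinds (i) and (iii) occur at most $2(k + 1)$ times.
Each takes time $O(\log n)$, which suffices to start a new name, to look up two tape symbols, and to compare $c$ and $c + 1$ with $N$ and with the stored pebble positions.
So labels are computable in deterministic logarithmic time.
\end{proof}

From now on, we fix an input of Theorem~\ref{thm:approx}.
Let $s$ be its length and $d$ the depth of the formula.
Then $2^d \le s$ and $m \le s$, and all constants are at most $2^s$.
Call a formula \emph{positive} if it has no constant $0$ and no zero test.
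All its nodes then have positive values.

\begin{lemma}
\label{lem:zero}
A function in $\NC$ decides whether a formula has value $0$ and, if not, returns a positive formula with the same depth and value, whose only new constant is $1$.
\end{lemma}

\begin{proof}
A sum is positive if and only if one of its arguments is positive.
A product or quotient is positive if and only if both arguments are.
A zero test negates positivity, and a copy preserves it.
Hence, positivity of each node is given by a Boolean formula of depth at most $d$, which an alternating machine evaluates in time $O(\log s)$.
Relabel every node of value $0$, and every zero test, by the constant $1$.
Relabel every sum with exactly one positive child as a copy of that child.
By induction on the height, every node whose value was positive keeps its value.
\end{proof}

\paragraph{Logarithmic values.}
Assume now that the formula is positive.
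Put
\[
M = 2^{3d + 1} m, \qquad \beta = 1 + 1/M, \qquad y(g) = \log_\beta \val(g).
\]
By induction, a node $g$ of height $h$ satisfies $|\log_2 \val(g)| + 1 \le 2^h (s + 1)$.
Since $\beta^M \ge 2$, we get $|y(g)| \le M 2^d (s + 1)$.
Fix an integer $T = O(\log s)$ with $2^T \ge M 2^d (s + 1)$, and note that $T > 3d$.

If a nonconstant node $g$ has children $g_0$ and $g_1$, then $y(g) = f_g(y(g_0), y(g_1))$, where $f_g(a, b)$ is one of
\[
\log_\beta(\beta^a + \beta^b), \qquad a + b, \qquad a - b, \qquad a, \qquad b.
\]
Each of these functions satisfies
\begin{equation}
\label{eq:lip}
|f_g(a, b) - f_g(a', b')| \le 2 \max\{ |a - a'|, |b - b'| \}.
\end{equation}

\paragraph{Approximants and digits.}
Let $R_\tau(a)$ be the multiple of $2^\tau$ nearest to $a$, with ties broken upwards.
For a node $g$ of height $h$, define $A_T(g) = 0$ and, for $3h \le \tau < T$,
\[
A_\tau(g) =
\begin{cases}
R_\tau\bigl( \lfloor y(g) \rfloor \bigr) & \text{if $g$ is a constant}, \\[2pt]
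R_\tau\bigl( \lfloor f_g(A_{\tau - 3}(g_0), A_{\tau - 3}(g_1)) \rfloor \bigr) & \text{otherwise}.
\end{cases}
\]
The right-hand side is defined because the children have height $h - 1$.
The \emph{digits} of $g$ are
\[
e_\tau(g) = \frac{A_\tau(g) - A_{\tau + 1}(g)}{2^\tau}, \qquad 3h \le \tau < T.
\]

The next lemma shows that digits are small and that they depend on the children in a restricted way.

\begin{lemma}
\label{lem:digits}
Let $g$ have height $h$, and let $3h \le \tau < T$.
\begin{enumerate}
\item[(i)] $|A_\tau(g) - y(g)| \le 2^\tau$.
\item[(ii)] $e_\tau(g) \in \{-3, \ldots, 3\}$, and $A_\tau(g) = \sum_{\sigma = \tau}^{T - 1} e_\sigma(g) 2^\sigma$.
\item[(iii)] A function in $\NC$ computes $e_\tau(g)$ from the input, the address of $g$, the index $\tau$, and, if $g$ is not a constant, the digits $e_\sigma(g_0), e_\sigma(g_1)$ for $\tau - 3 \le \sigma < T$.
\end{enumerate}
\end{lemma}

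\begin{proof}
We prove (i) by induction on $h$.
For a constant, the error is less than $1$ if $\tau = 0$, and at most $2^{\tau - 1} + 1 \le 2^\tau$ if $\tau \ge 1$.
For any other node, $\tau \ge 3$.
The rounding, the floor, and~\eqref{eq:lip} then give an error of at most
\[
2^{\tau - 1} + 1 + 2 \cdot 2^{\tau - 3} \le 2^\tau.
\]

The bound in (i) also holds for $\tau = T$, by the choice of $T$.
So $A_\tau(g)$ and $A_{\tau + 1}(g)$ are multiples of $2^\tau$ that differ by at most $3 \cdot 2^\tau$.
The sum in (ii) telescopes.

For (iii), by (ii) the given digits determine $A_{\tau - 3}$ and $A_{\tau - 2}$ of both children, and these determine $A_\tau(g)$ and $A_{\tau + 1}(g)$.
All these integers have absolute value $O(2^T)$, which is polynomial in $s$.
This remains true if arbitrary numbers in $\{-3, \ldots, 3\}$ are supplied as digits.
Only two of the required operations are not elementary integer arithmetic.
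The number $\lfloor \log_\beta(\beta^a + \beta^b) \rfloor$ is the largest integer $j \in [\max\{a, b\}, \max\{a, b\} + M]$ such that $\beta^j \le \beta^a + \beta^b$.
For a constant $c$, the number $\lfloor \log_\beta c \rfloor$ is the largest integer $j \in [0, Ms]$ such that $\beta^j \le c$.
We test all candidates $j$ in parallel.
After clearing denominators, each test involves only powers of $M$ and $M + 1$ with polynomially bounded exponents, so it is in $\NC$.
\end{proof}

Applying Lemma~\ref{lem:digits}(iii) at every level of the formula would be too slow.
The following verifier applies it only once on each branch.

\begin{lemma}
\label{lem:game}
Given the input, an index $\tau$ with $3d \le \tau < T$, and a number $c$, an alternating machine decides in time $O(\log s)$ whether the digit $e_\tau$ of the root equals $c$.
\end{lemma}

\begin{proof}[Proof sketch]
To justify a digit, a prover lists the relevant digits of the children, from the least to the most significant.
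A refuter may interrupt and challenge the digit just announced.
A long list moves the dispute to a much more significant position, while a challenge moves it back by only three positions.
\end{proof}

\begin{proof}
The procedure $\mathrm{Verify}(g, \tau, c)$ tests whether $e_\tau(g) = c$.
If $g$ is a leaf, then it computes $e_\tau(g)$ by Lemma~\ref{lem:digits}(iii) and compares.
Otherwise, it plays the following round for $\sigma = \tau - 3, \tau - 2, \ldots, T - 1$.
\begin{enumerate}
\item Existentially guess $c_{\sigma, 0}, c_{\sigma, 1} \in \{-3, \ldots, 3\}$.
\item Universally choose either to continue, or to \emph{challenge} some $i \in \{0, 1\}$.
A challenge abandons the current call and runs $\mathrm{Verify}(g_i, \sigma, c_{\sigma, i})$.
\end{enumerate}
If there is no challenge, then it performs a \emph{final check}.
It applies the function of Lemma~\ref{lem:digits}(iii) to the guessed digits, which are ignored if $g$ is a constant, and accepts if the result is $c$.

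\emph{Correctness.}
We use induction on the height of $g$.
If $e_\tau(g) = c$, then guessing the true digits survives every challenge and the final check.
Suppose that $e_\tau(g) \ne c$.
If some guess is false, then challenging the first false guess leads to rejection.
If all guesses are true, then the final check fails.

\emph{Number of rounds.}
Follow the index $\sigma$ along one branch of the computation, across all calls.
It stays in $[0, T)$.
From one round to the next, it increases by one if there is no challenge, and decreases by three after a challenge.
There are at most $d$ challenges, because each moves to a child.
Hence, there are at most $T + 3d$ increases, and at most $T + 4d + 1 = O(\log s)$ rounds.

\emph{Cost of a round.}
One work tape stores the address of $g$ in a marked-off segment of length $d$, so a challenge appends one bit and leaves are detected at once.
On a second tape, the head position represents $\sigma$, and the guesses of a round overwrite the scanned cell.
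The first cell written in a call receives a mark, and the claimed digit $c$ is kept in the finite control.
Thus a round takes constant time.
In particular, the label of $g$ is not read before the final check.

At the final check, the current call has overwritten all cells from its mark up to cell $T - 1$.
Scanning back to the nearest mark recovers $\tau$ and the guesses in time $O(\log s)$.
At a leaf, $\tau$ is the head position.
Each branch therefore ends with a single $\NC$ test on the input and $O(\log s)$ further bits, which takes alternating time $O(\log s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Apply Lemma~\ref{lem:zero}, and return $0$ if the value is $0$.
Otherwise, let $g$ be the root of the positive formula.
By Lemma~\ref{lem:game}, the list of digits of $g$ is computable in $\NC$.
By Lemma~\ref{lem:digits}(ii), so is the integer $A = A_{3d}(g)$, which is polynomially bounded.
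Return $\beta^A$, computed by iterated multiplication.
By Lemma~\ref{lem:digits}(i), this number and $\val(g)$ are within a factor
\[
\beta^{2^{3d}} \le e^{2^{3d} / M} = e^{1/(2m)} \le 1 + 1/m. \qedhere
\]
\end{proof}

\subsection{Lower Bound}
\label{sec:lower}

We now show that nested pebbles reach all of $\NC$.
A \emph{routine} is a part of an automaton that may use new pebbles, lifts them before it returns, and never moves the pebbles that were placed before it started.
Its result is kept in the finite control.
Randomness is needed only in the following lemma.

\begin{lemma}
\label{lem:arith}
There are routines that, given pebbles on positions $y_1, y_2, z \in \{1, \ldots, n\}$, decide $y_1 + y_2 = z$ and $y_1 \cdot y_2 = z$.
They use three new pebbles, run in expected time $O(N^8)$, and err with probability at most $2 e^{-N/4}$.
\end{lemma}

\begin{proof}[Proof sketch]
Random walks turn positions into probabilities, which can be averaged and multiplied.
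This gives a coin whose bias is at least of order $N^{-2}$, with a sign that encodes the answer.
We then apply the counter of Example~\ref{ex} three times.
\end{proof}

\begin{proof}
A \emph{$p$-coin} is a routine that returns heads with probability $p$, independently at each call.
A fair walk from cell $c$ to an endmarker is a $(c / N)$-coin with expected time $O(N^2)$.
It is available when $c = 1$ or when $c$ carries a pebble.
Without new pebbles, a $p$-coin and a $p'$-coin give coins with probabilities $1 - p$, $p p'$, and $(p + p') / 2$.
Hence, we have coins for both members of the pairs
\[
\Bigl( \frac{y_1 + y_2}{2N}, \ \frac{z}{2N} \Bigr)
\qquad \text{and} \qquad
\Bigl( \frac{y_1 y_2}{N^2}, \ \frac{z}{N^2} \Bigr).
\]
These probabilities are integer multiples of $\delta = 1 / (2N^2)$, and we also have a $\delta$-coin.
An equality is the conjunction of two inequalities.
It is therefore enough to decide $p \ge p'$ with error at most $e^{-N/4}$, given coins for two multiples $p, p'$ of $\delta$.

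Averaging coins with probabilities $p$, $1 - p'$, $(1 + \delta)/2$, and $1/2$ gives a $\theta$-coin, where
\[
\theta = \frac12 + \frac{p - p' + \delta/2}{4}.
\]
If $p \ge p'$, then $\theta \ge 1/2 + \delta/8$, and otherwise $\theta \le 1/2 - \delta/8$.
Let $\rho = \theta / (1 - \theta)$ be the odds of this coin.
Since $|\ln \rho| \ge 4 |\theta - 1/2|$, we have $\ln \rho \ge 1 / (4N^2)$ in the first case and $\ln \rho \le -1 / (4N^2)$ in the second.

Any coin with odds $\rho$ can be \emph{amplified} as follows.
Start a counter at $0$, add one for heads, subtract one for tails, and stop at $\pm N$.
Return heads if the counter ends at $N$.
The absolute value of the counter is the position of a new pebble, and its sign is kept in the finite control.
Between flips this pebble is on top of the stack, so it can be lifted and dropped on a neighboring cell.
By the gambler's ruin formulas, the amplified coin has odds $\rho^N$, and it uses at most $N^2$ flips in expectation.

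Amplify the $\theta$-coin three times, and answer $p \ge p'$ on heads.
The final odds are $\rho^{N^3}$, which is at least $e^{N/4}$ if $p \ge p'$ and at most $e^{-N/4}$ otherwise.
Each amplification uses one more pebble and multiplies the bound on the expected time by $O(N^2)$.
\end{proof}

\begin{proposition}
\label{prop:lower}
Every language in $\NC$ satisfies condition (b) of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Take a sentence that defines the language, as in Theorem~\ref{thm:bis}.
By structural induction, we build a routine for each subformula, whose free variables are represented by pebbles already on the tape.
Letter tests and order tests take one sweep.
Arithmetic tests use Lemma~\ref{lem:arith}.
Boolean connectives are evaluated in the finite control.
For a monoidal quantifier that binds $r$ variables, we run $r$ nested loops, each moving one new pebble from cell $1$ to cell $n$.
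This enumerates the tuples in lexicographic order, and only the top pebble is ever lifted.
For each tuple, we call the routines of the subformulas and update the running product in the finite control.

The sentence is fixed, so finitely many states and pebbles suffice.
The automaton performs $n^{O(1)}$ arithmetic tests and $n^{O(1)}$ other steps, whatever the tests return.
Hence, its expected time is polynomial.
By a union bound, it errs with probability at most $n^{O(1)} e^{-N/4}$.
Finitely many short inputs are answered from a table, which makes the error at most $1/3$ on every input.
\end{proof}

The main theorem follows by combining the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (b) implies (a), and (c) implies (b) by Proposition~\ref{prop:lower}.
Assume (a) with error $\eps$, and fix an integer $m$ with $1/m < 1/2 - \eps$.
Composing Lemma~\ref{lem:formula} with Theorem~\ref{thm:approx} gives a function in $\NC$ that approximates the acceptance probability within additive error $1/m$.
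Comparing the result with $1/2$ decides the language, which proves (c).
\end{proof}

\subsection{Extensions}
\label{sec:ext}

We first show that a single pebble does not give all of $\NC$.
In the \emph{communication problem} of a language $L$, Alice holds a word $u$, Bob holds a word $v$, both know the two lengths, and they must decide whether $uv \in L$.

\begin{theorem}
\label{thm:one}
If a probabilistic automaton with one pebble recognizes $L$ with bounded error, then the communication problem of $L$ has a deterministic protocol with $O(\log n)$ bits, where $n = |uv|$.
In particular, no such automaton recognizes the binary palindromes, whatever its running time.
\end{theorem}

\begin{proof}[Proof sketch]
While the pebble lies on one side of the cut, the other side behaves like an automaton without pebbles, and a constant number of probabilities describe it.
Once these are exchanged, the players only need to account for crossings at which the pebble is carried.
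These are again described by a constant number of probabilities.
\end{proof}

\begin{proof}
Alice's side consists of cells $0, \ldots, |u|$, and Bob's side consists of the remaining cells.
Let $m = O(n^2)$ be the number of configurations, and let $\lambda = 1 + 1 / (Cm)$ for a constant $C$ chosen below.
To \emph{round} a positive probability is to replace it by the largest integer power of $\lambda$ that does not exceed it.
Zero is left unchanged.
A probability that is zero or at least $2^{-n^{O(1)}}$ can be rounded and sent with $O(\log n)$ bits.

\emph{Excursions without the pebble.}
Suppose that the head enters Bob's side in state $q$ while the pebble lies on Alice's side.
Until the head returns, the pebble cannot be seen, lifted, or dropped.
The excursion ends by returning in some state, by accepting, or by rejecting, where an infinite excursion counts as rejecting.
The probabilities of these results depend only on $q$ and $v$, and form Bob's \emph{table}.
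Every result of positive probability is forced by some sequence of $O(n)$ moves.
For infinite excursions, take a shortest path to a configuration from which neither returning nor halting is possible.
So every positive entry is at least $2^{-O(n)}$.
Alice's table is defined symmetrically.

Form a network $H$ whose non-sinks are the configurations in which the pebble is either lifted or on the same side as the head.
Its edges are the moves of the automaton, except that a move starting an excursion is replaced by the results of that excursion, weighted by the table.
From the initial configuration, $H$ has the same acceptance probability as the automaton.
Let $H'$ be the network obtained in the same way from the rounded tables.
The weights of $H$ and $H'$ are within a factor $\lambda$.

\emph{Crossings with the pebble.}
The players exchange their rounded tables.
Assign each non-sink of $H'$ to the player on whose side the head is.
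Each player now knows all edges leaving their own nodes.
An edge can lead to a node of the other player only if the pebble is lifted.
Hence, each player has at most $|Q|$ \emph{entry nodes} at which such edges arrive.

Alice considers the network on her own nodes, with Bob's entry nodes as additional sinks.
She computes its outcome probabilities from each of her entry nodes and from the initial configuration.
Every possible step in $H'$ has probability at least $2^{-O(n)}$, so every positive outcome probability is at least $2^{-O(nm)}$.
She rounds these constantly many numbers and sends them to Bob.

Replace Alice's part of $H'$ by her entry nodes and the initial configuration, with her outcome probabilities as weights.
With exact values, this preserves the acceptance probability of $H'$.
Bob knows this network with rounded values, and computes its acceptance probability.
By two applications of Theorem~\ref{thm:perturb}, his result is within a factor $\lambda^{4m} \le e^{4/C}$ of the acceptance probability of the automaton.
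For $C$ large enough in terms of the error bound, comparing with $1/2$ decides whether $uv \in L$.

Finally, if $|u| = |v|$, then $uv$ is a palindrome if and only if $v$ is the reverse of $u$.
This is the equality problem on $n/2$ bits, for which a deterministic protocol needs at least $n/2$ bits.
\end{proof}

\begin{remark}
Two-way automata with quantum and classical states recognize palindromes with bounded error, even without a pebble~\cite{AW02}.
Hence, by Theorem~\ref{thm:one}, the quantum one-pebble automata studied in~\cite{Yak12} are strictly stronger than probabilistic one-pebble automata.
\end{remark}

Next, the characterization does not depend on the gap around $1/2$ being constant.

\begin{corollary}
Suppose that, for some constant $c$, an automaton with nested pebbles accepts the words of $L$ with probability at least $1/2 + N^{-c}$, and all other words with probability at most $1/2 - N^{-c}$, apart from finitely many words.
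Then $L$ satisfies all conditions of Theorem~\ref{thm:main}.
\end{corollary}

\begin{proof}
Repeat the proof that (a) implies (c) with $m = 2 N^{\lceil c \rceil}$.
\end{proof}

Lastly, we state the consequence for counting.
The class $\#\NC$ consists of the functions computed by uniform arithmetic circuits of logarithmic depth, with binary gates $+$ and $\times$, whose inputs are the input bits, their negations, and the constants $0$ and $1$~\cite{CMTV98}.
As usual, uniformity means that the gate at the end of a given path from the output can be identified in alternating logarithmic time.

\begin{corollary}
\label{cor:count}
For every $f \in \#\NC$ and every integer $c \ge 1$, a function in $\NC$ maps each nonempty input $x$ to a rational number within a factor $1 + |x|^{-c}$ of $f(x)$.
\end{corollary}

\begin{proof}
Unfold the circuit into a tree, substitute the input bits, and complete the tree below its constants.
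This is a function in $\NC$ by uniformity.
Apply Theorem~\ref{thm:approx} with $m = |x|^c$.
\end{proof}

\section{Conclusion and Future Work}

Bounded-error randomness lifts automata with nested pebbles from the regular languages to exactly $\NC$, and time beyond a polynomial adds nothing once the number of pebbles may grow.
Our characterization concerns the union over all numbers of pebbles.
For one pebble, we have an upper bound and a separation but no exact description, and we do not know whether the hierarchy in the number of pebbles is infinite.
Our approximation theorem relies on the absence of cancellation and gives only logarithmically many significant bits.
It does not decide whether $\#\NC$ functions can be computed exactly in $\NC$.

\end{document}
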